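# Exact gap exponent of random Heisenberg antiferromagnets in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the low-energy tail of the gap distribution, $P_L(\Delta)\sim\Delta^\omega$, of the random-bond Heisenberg antiferromagnet in dimensions $d\ge2$. The couplings follow a power law of disorder strength $D$. For every spin $S$ and every fixed size $L$, the gap exponent is $\omega=2d/D-1$, so it is not universal. For Néel boundary conditions and every fixed $S\ge S_0(d,D)$ we also control the limit of large size: the probability that $\Delta\le L^{-\alpha}$ is $L^{d-2d\alpha/D+o(1)}$ for all $\alpha>\max(2,D/2)$. This excludes infinite-randomness scaling of the gap in these models and gives the exact dynamical exponent $z=D/2$ for $D\ge4$.

## I. INTRODUCTION

The pure Heisenberg antiferromagnet (HAF) on the square and cubic lattices has a Néel-ordered ground state [1,2]. Quenched randomness can change the low-energy behavior of quantum magnets completely. The standard example is the $S=1/2$ chain, where the strong disorder renormalization group (SDRG) flows to an infinite-randomness fixed point. There the gap obeys $-\ln\Delta\sim L^{1/2}$, and the dynamical exponent $z$ is infinite [3].

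In higher dimensions, what is known about the gap is mostly numerical. Lin, Mélin, Rieger and Iglói [4] applied the SDRG in $2d$ and $3d$ and saw no infinite-randomness behavior. They reported disorder-independent exponents: $\omega\approx0.7$ and $z\approx1.2$ on the square lattice, and $\omega\approx0$ for frustrated models. Quantum Monte Carlo work then indicated that Néel order survives strong bond disorder [5]. A later SDRG study found that $z$ grows roughly linearly with the disorder strength, with $\omega\approx-0.64$ and $z\approx5.5$ at $D=8$ [6]. The SDRG is uncontrolled in these models, so these studies establish neither the exponents nor the finiteness of $z$.

Rigorous results are recent. Mishra and Senthilkumar proved Néel order in $3d$ for nearly uniform couplings [7]. Lee–Yang methods bound the gap for arbitrary antiferromagnetic couplings on a bipartite graph when a staggered field acts on every site [8]. Neither result bounds the gap of a strongly disordered sample with no bulk field.

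Here we derive the exponents $\omega=2d/D-1$ and $z=D/2$, under the conditions of Theorems 1 and 2 below. We use the pinning method by which OpenAI proved spontaneous magnetization of the ferromagnet [9]. The pin test, the exposure of cycles and the induction on pins are adapted from that work. The main addition is a way to turn them into a lower bound on the gap that depends sharply on the weak bonds.

Section II defines the models. Section III sets up the method, Sec. IV states and proves the results, and Sec. V discusses them.

## II. THE MODELS AND THE RARE-SITE BOUND

Let $d\ge2$, $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$. The spin-$S$ Hamiltonian is
$$H=\sum_{\langle xy\rangle}J_{xy}\,\mathbf S_x\cdot\mathbf S_y .\tag{1}$$
As in Refs. [4,6], the couplings are independent, with density
$$P_D(J)=D^{-1}J^{-1+1/D},\qquad 0<J\le1 .\tag{2}$$
We write $\mathrm{Prob}$ and $[\cdot]_{\rm av}$ for probabilities and averages over the couplings.

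With *Néel* boundary conditions, the sum includes the bonds leaving $\Lambda$, and each outside spin is frozen to $(-1)^{y}S\,\mathbf e_z$. With *periodic* boundary conditions, $L\ge4$ is even. The gap $\Delta=E_1-E_0$ is the difference of the two lowest eigenvalues, counted with multiplicity.

For localized rare excitations one expects [4,10]
$$\mathrm{Prob}(\Delta\le\epsilon)\sim L^d\epsilon^{1+\omega},\qquad z=d/(1+\omega).$$
One half of this is elementary. If the bonds at a site $x$ are removed, every level becomes degenerate. Since $\|\mathbf S_x\cdot\mathbf S_y\|\le S(S+1)$, the min-max principle gives
$$\Delta\le2S(S+1)\sum_yJ_{xy}.\tag{3}$$
Sites of one sublattice share no bonds. Hence, for $\epsilon\le1$ and with $c$ independent of $L$,
$$\mathrm{Prob}(\Delta\le\epsilon)\ge1-\exp(-cN\epsilon^{2d/D}).\tag{4}$$
The difficulty is to show that no collective mechanism produces small gaps more often, as happens in the chain.

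## III. THE METHOD OF PINNED LOOPS

### A. Loop representation

We use a discrete form of the representation of Aizenman and Nachtergaele [11]. Write each spin as $n=2S$ symmetrized spins $1/2$, called *slots*. Rotate the odd sites by $\pi$ about the $y$ axis. Up to a constant,
$$-H=\sum_{\langle xy\rangle}\ \sum_{\text{slot pairs}}\tfrac12J_{xy}\,U,\qquad U=(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)(\langle{\uparrow\uparrow}|+\langle{\downarrow\downarrow}|).$$
If $y$ is frozen, its $n$ slots are up, and $U$ is replaced by $|{\uparrow}\rangle\langle{\uparrow}|$ on the slot of $x$.

Put $t_0=1/(100dn)$ and $\beta=Bt_0$. Imaginary time has *levels* $j=0,\dots,B$, and *layer* $j$ lies between levels $j$ and $j+1$. Each layer consists of $R$ rounds, with $R$ even. A round contains one factor $(1-p)+pU$ for each slot pair, where $p=J_{xy}t_0/(2R)$. Thus
$$\textstyle\sum p\le 1/100\quad\text{over the factors on one slot in one layer.}\tag{5}$$
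At each level $0<j<B$ we symmetrize the slots of every site. Call the resulting product $\mathcal K$. As $R\to\infty$ it converges to a multiple of $e^{-\beta H}$ on the symmetric subspace, and to zero on its complement. All estimates below are uniform in $R$ and $B$.

The factors cut the time axis of each slot into *wires*. These are directed upward on even sites and downward on odd sites. The wires are joined by three kinds of *blocks*.

- A factor $(1-p)+pU$ is a *switch*. With probability $p$ it *fires*, joining the two wires below it to each other and the two wires above it to each other. Otherwise both slots continue straight.
- A switch on a frozen bond has its own auxiliary wire. If the switch fires, the path along the slot passes through this wire. Otherwise the wire closes on itself.
- A symmetrizer is a *vertex* $(x,j)$. It joins its $n$ incoming wires to its $n$ outgoing wires by a uniform bijection.

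We identify levels $0$ and $B$. Independent choices at all blocks then define a random permutation of the wires, whose law we call the base law.

Let $A_0$ consist of the auxiliary wires and the wires through level $0$. For a set $A\supset A_0$ of *pins*, call a cycle and its wires *exposed* if the cycle misses $A$. The law $\mathbb P_A$ is the base law reweighted by $2^{\#\text{exposed cycles}}$, and $\mathbb P=\mathbb P_{A_0}$. A *line* runs from a pin $a$ to the next pin, $\sigma(a)$.

Fixing any collection of blocks leaves a model of the same kind. We write $\mathcal F_j$ for the states of all blocks below level $j$. Toggling a switch changes the number of exposed cycles by at most one, so
$$p/2\le\mathbb P_A(\text{a given switch fires}\mid\text{all other blocks})\le2p.\tag{6}$$

### B. Negative association and the gap

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use the following facts about multiaffine polynomials with nonnegative coefficients [12]. Unless the result is zero, stability is preserved by:

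- differentiation in a nonnegative direction;
- setting a variable to zero;
- forming a convex combination with the polynomial in which two variables are swapped.

A probability measure with a stable generating polynomial is negatively associated. This means that increasing functions of disjoint sets of variables have nonpositive covariance.

**Lemma 1.** (a) (Pin test, after Ref. [9].) *Let $T$ be a set of wires disjoint from $A$, and put $\bar r=|T|^{-1}\,\mathbb E_{A\cup T}|T\cap\sigma(T)|$. With any blocks fixed,*
$$\mathbb P_A(\text{all of }T\text{ is exposed})\le(2\bar r)^{|T|}.$$
(b) *Let $\nu_B$ bound, uniformly in $R$, the $\mathbb P$-expected number of lines that cross from one end of the time interval to the other. Then*
$$e^{-\beta\Delta}\le2^{nN}\nu_B .$$

*Proof.* We first show that $F_A=\mathbb E_A\prod_{a\in A}(\xi_a+\zeta_{\sigma(a)})$ is stable. If every wire is pinned, $F_A$ arises from a product of linear forms by random swaps of the $\zeta$ variables. A uniform bijection is a limit of such swaps.

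To unpin a wire $t$, apply $\partial_{\xi_t}+\partial_{\zeta_t}$ and set $\xi_t=\zeta_t=0$. This turns $\xi_t+\zeta_t$ into $2$, and $(\xi_a+\zeta_t)(\xi_t+\zeta_b)$ into $\xi_a+\zeta_b$. The result is a multiple of $F_{A\setminus t}$, so every $F_A$ is stable.

(a) In $F_{A\cup T}$, differentiate in $\xi_a$ for $a\in A$ and set $\xi_t=0$ for $t\in T$. This gives the generating polynomial of $\sigma(T)$. Negative association and the arithmetic-geometric mean inequality give
$$\mathbb P_{A\cup T}(\sigma(T)=T)\le\prod_{t\in T}\mathbb P_{A\cup T}(t\in\sigma(T))\le\bar r^{\,|T|}.$$
The event on the left says that all cycles meeting $T$ miss $A$. Comparing weights gives $\mathbb P_A\le2^{|T|}\mathbb P_{A\cup T}$, which proves (a).

(b) Give each line an independent fair sign $s_a$ at its start, and the sign $s'_{\sigma(a)}=-s_a$ at its end. The generating polynomial of the positive signs is proportional to $F_{A_0}$, so the signs are negatively associated. Moreover,
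$$\mathbb E\prod_{a\in I}s_a\prod_{b\in O}s'_b=(-1)^{|I|}\,\mathbb P(\sigma(I)=O).$$

Each slot carries one sign at the bottom of the time interval and one at the top. Take slot configurations $\eta$ at the bottom and $\eta'$ at the top. Let $\chi_\eta$ and $\chi'_{\eta'}$ be the products of the signs at their down slots. Spins are constant along lines, exposed cycles have weight two, and auxiliary wires are up. Therefore
$$\mathcal K(\eta',\eta)/\mathcal K(\uparrow,\uparrow)=\pm\,\mathbb E[\chi_\eta\chi'_{\eta'}],$$
where the prefactor is a sign depending on $\eta$ times a sign depending on $\eta'$.

Let $X$ and $X'$ be the sums of the bottom and top signs. The functions $X\pm\chi_\eta$ and $X'\pm\chi'_{\eta'}$ are increasing. As in Newman's covariance inequality [13], it follows that
$$|\mathrm{Cov}(\chi_\eta,\chi'_{\eta'})|\le-\mathrm{Cov}(X,X')\le\nu_B .$$
The normalized kernel is thus entrywise within $\nu_B$ of a matrix of rank at most one. Its second singular value is at most $2^{nN}\nu_B$. Now let $R\to\infty$ and use $\langle{\uparrow}|e^{-\beta H}|{\uparrow}\rangle\le e^{-\beta E_0}$. ∎

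Reversing all arrows exchanges the roles of the two sublattices. It will therefore suffice to estimate the lines that start at the bottom.

### C. Exposure

Condition on the exposed cycles. Let $\Pi$ be the permutation matrix of the remaining wires, and let $Q$ be the set of remaining wires that are not pins.

Consider first the base law conditioned only on the presence of these cycles. The blocks are still independent. Each is either fixed, an untouched switch, or a uniform bijection of its remaining wires. Let $\bar\Pi$ be the mean of $\Pi$ under this law. It is doubly stochastic, and we call its Markov chain *the walk*.

The true conditional law has the further condition that $Q$ contains no cycle.

**Lemma 2** (after Ref. [9]). *Given the exposed cycles, the pin $\sigma(a)$ has the law of the next pin hit by the walk from $a$. The probability that the line from $a$ contains a wire $t\in Q$ equals the expected number of visits of the walk to $t$ before that hit.*

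*Proof.* The mean of each minor of $\Pi$ is the corresponding minor of $\bar\Pi$ (compare Ref. [14]). For a switch, this is the identity $(1-p)-p=(1-p)^2-p^2$. For a uniform bijection, both sides vanish for minors of order at least two. Minors factor over the independent blocks, which gives the general case.

The determinant $\det(1-\Pi_{QQ})$ is the indicator that $Q$ contains no cycle. So the extra condition has probability $\det(1-\bar\Pi_{QQ})$. With $e_t$ the unit vector at $t$, consider
$$\det\begin{pmatrix}1-\Pi_{QQ}&-e_t\\ \Pi_{aQ}&0\end{pmatrix},\qquad \det\begin{pmatrix}1-\Pi_{QQ}&-\Pi_{Qb}\\ \Pi_{aQ}&\Pi_{ab}\end{pmatrix}.$$
If $Q$ contains a cycle, the corresponding columns sum to zero and both determinants vanish. Otherwise the Schur formula shows that they are the indicators of "the line from $a$ contains $t$" and of "$\sigma(a)=b$".

Averaging replaces $\Pi$ by $\bar\Pi$. Dividing by $\det(1-\bar\Pi_{QQ})$ then gives
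$$\bar\Pi_{aQ}(1-\bar\Pi_{QQ})^{-1}e_t\qquad\text{and}\qquad\bar\Pi_{ab}+\bar\Pi_{aQ}(1-\bar\Pi_{QQ})^{-1}\bar\Pi_{Qb}.$$
These are the two quantities for the walk. ∎

### D. Steering a line

Give each bond the length $t_e=\ln(1000d/J_e)$. By Eq. (2), this is a constant plus an exponential variable of mean $D$.

**Lemma 3.** *Let $0<j<B$. Suppose that, given $\mathcal F_j$, a line from the bottom first reaches level $j$ at site $x$. Let $x=x_0,\dots,x_r$ be a self-avoiding path of total length $u$, in which only $x_r$ may be frozen. With conditional probability at least $e^{-u}/2$, the line follows this path inside layer $j$ and then*

- *ends, if $x_r$ is frozen;*
- *otherwise rises to $(x_r,j+1)$, if $r$ is even;*
- *otherwise descends to $(x_r,j)$, if $r$ is odd.*

*In the last case, the wire by which it leaves $(x_r,j)$ can be prescribed at the cost of a factor $1/n$.*

*Proof.* Condition on all blocks except the switches of layer $j$. This fixes the slot of the line at $x_0$. Choose one slot at each of $x_1,\dots,x_r$. For the $k$th bond, choose a round in the upper half of the layer if $k$ is odd, and in the lower half if $k$ is even.

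Require these $r$ switches to fire, and no other switch on the $r+1$ chosen slots. The line then zigzags along the path. The $(nR/2)^r$ choices give disjoint events. By Eqs. (5) and (6), their total probability is at least
$$0.98^{\,r+1}\prod_e\frac{nJ_et_0}{8}\ge\frac{e^{-u}}2 .$$
Prescribing the outgoing wire fixes the last slot. ∎

## IV. GAP DISTRIBUTION OF HIGHER-DIMENSIONAL SYSTEMS

**Theorem 1.** *For every $d\ge2$ and $D>0$ there is an $S_0(d,D)$ with the following property. For Néel boundary conditions, any fixed $S\ge S_0$ and any $\alpha>\max(2,D/2)$,*
$$\mathrm{Prob}(\Delta\le L^{-\alpha})=L^{\,d-2d\alpha/D+o(1)}\qquad(L\to\infty).\tag{7}$$
*Moreover, for each $\eta>0$, with probability tending to one,*
$$D/2-\eta\le\frac{-\ln\Delta}{\ln L}\le\max(2,D/2)+\eta .\tag{8}$$
*In particular, $z=D/2$ for $D\ge4$.*

**Theorem 2.** *For every $S\ge1/2$, $D>0$ and fixed $L$, with Néel or periodic boundary conditions,*
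$$\mathrm{Prob}(\Delta\le\epsilon)=\epsilon^{\,2d/D+o(1)}\qquad(\epsilon\to0).$$

Theorem 2 follows quickly from Sec. III, and we prove it first. For Theorem 1 we extract a backbone of strong bonds and show that the pinned lines fill it. We then bound the gap by the cost of reaching the backbone, and average over the disorder.

### A. Samples of fixed size

For Néel boundary conditions, let $u$ be the largest distance, in the lengths $t_e$, from a site to the frozen spins. By Lemma 3, a line that reaches a new level ends in the next layer with conditional probability at least $e^{-u}/2$.

For periodic boundary conditions, let $u$ be the diameter in these lengths. The two sublattices have equal size. So if a line rises from the bottom to level $j$, some wire leaving level $j$ leads directly back to the bottom. Lemma 3 joins the two with conditional probability at least $q=e^{-u}/(2n)$.

The number of rising lines never increases with $j$. While positive, it drops with conditional probability at least $q$ in each layer. Hence $\nu_B$ can be taken to be a polynomial in $B$ times $(1-q)^B$.

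In both cases, Lemma 1(b) with $B\to\infty$ gives $\Delta\ge ce^{-u}$. Each distance entering $u$ is bounded by the minimum length of $2d$ edge-disjoint paths, as in first-passage percolation [15]. These lengths are independent and have exponential moments of every order below $1/D$. Therefore $\mathrm{Prob}(u>s)\le C_{\lambda,L}e^{-\lambda s}$ for all $\lambda<2d/D$. Together with Eq. (4), this proves Theorem 2. ∎

Since $u$ is at least of order $L$, this bound is exponentially small in large samples. From now on the boundary conditions are Néel.

### B. The backbone

Extend the independent couplings to $\mathbb Z^d$ and fix $J_0\in(0,1)$. A bond is *weak* if $J<J_0$. It is *closed* if it is weak and touches $\Lambda$, and *open* otherwise.

Call two bonds adjacent if they lie on a common unit square. A *barrier* is a finite connected set of bonds, at least half of which are weak. Let $b_x$ be the largest size of a barrier $Z$ that comes within distance $|Z|$ of $x$, or zero if there is none.

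**Lemma 4.** *There is a set $\mathcal G\subset\mathbb Z^d$ with finite complement such that:*

(a) *every finite $K\subset\mathcal G$ is joined to $\mathcal G\setminus K$ by at least $\frac14|K|^{(d-1)/d}$ open bonds;*

(b) *every lattice path from $x$ that reaches sup-distance $b_x$ meets $\mathcal G$.*

*Proof.* For finite connected $K$, let $\partial K$ be the set of bonds from $K$ to the infinite component of its complement. This set is connected [16]. Its size is at least $|K|^{(d-1)/d}$, and it exceeds the sup-diameter of $K$.

We prune the lattice, in the spirit of Ref. [17]. Start with $\mathcal G=\mathbb Z^d$. Suppose that for some finite connected $K\subset\mathcal G$, fewer than a quarter of the bonds of $\partial K$ are open bonds leading to $\mathcal G$. Declare those bonds *cut*, and remove $K$ and all sites it surrounds. Repeating this step produces disjoint sets $K_1,K_2,\dots$

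Every open bond of $\partial K_i$ is cut at step $i$ or earlier. Each bond belongs to at most two of the sets $\partial K_i$. So a component $Z$ of $\bigcup_i\partial K_i$ has at most $\frac14\cdot2|Z|$ open bonds, and it is a barrier. There are finitely many closed bonds, so the process stops.

Applying the stopping condition to each component of $K$ gives (a). If $x\notin\mathcal G$, let $K$ be its component in $\mathbb Z^d\setminus\mathcal G$. Then $\partial K$ lies in a single component $Z$, which gives (b). ∎

We regard $\mathcal G$ as a graph with its open bonds. Property (a) has two standard consequences [18]. The heat kernel with unit jump rates is at most $Ct^{-d/2}$. Also, every finitely supported function $\phi$ obeys the Sobolev inequality
$$\|\phi^2\|_{d/(d-2)}\le C\ln^2(2+|\mathrm{supp}\,\phi|)\sum_e(\nabla_e\phi)^2 .\tag{9}$$
For $d=2$ the norm is the supremum. For $d\ge3$ the logarithm is unnecessary.

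### C. Pinned lines fill the backbone

In this subsection, constants depend only on $d$. Fix a level $j_0\ge1$ and condition on an arbitrary $\mathcal F_{j_0}$.

Let $\mathbb V=\mathcal G\times\{j_0,j_0+1,\dots\}$ be the product graph. Its metric $\rho$ is the maximum of the distance in $\mathcal G$ and the level difference. A point $(x,j)\in\mathbb V$ is *inner* if $x\in\Lambda$ and $j<B$. We allow extra pins only on wires entering inner vertices.

The heat kernel of $\mathbb V$ factorizes, so it is at most $Ct^{-3/2}$ for $t\ge1$. The jump rates are bounded, so it is at most $Ce^{-c\rho}$ for $t\le c\rho$. The Green function therefore satisfies
$$G(v,v')\le C(1+\rho(v,v'))^{-1/2}.\tag{10}$$

#### 1. The conducting network

Given the exposed cycles, take as *nodes* all pins and all vertices at levels $\ge j_0$. Sum, over the unexposed wires leaving a node $u$, the probability that the next node of the walk is $v$. Call this flux $c(u,v)$. A pin counts as its own single wire.

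Since $\bar\Pi$ is doubly stochastic, the fluxes into and out of each node agree. Put
$$\mathcal E(f)=\sum_{u,v}c(u,v)\,(f(u)-f(v))^2 .$$

A slot is *intact* in a layer if none of its wires there is exposed. An inner vertex $(x,j)$ is *dead* if fewer than $n/2$ slots of $x$ are intact in layer $j$. An edge of $\mathbb V$ is *alive* if neither end is dead.

Let $f$ vanish on $A_0$, and set it to zero at all non-inner points of $\mathbb V$. Then
$$\sum_{e\text{ alive}}(\nabla_ef)^2\le\frac{C}{nJ_0}\,\mathcal E(f).\tag{11}$$
To see this, use Eq. (5). Straight passages along intact slots carry flux at least $n/4$ over an alive time edge. Passages with exactly one firing carry flux at least $\frac12(n/2)^2J_0t_0/2=cnJ_0$ over an alive space edge. At the boundary these passages start or end on $A_0$.

A passage that ends on an extra pin continues from that pin to the intended vertex. The flux through a pin is one, so the triangle inequality costs only a factor of two.

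#### 2. Filling in the dead vertices

We use a hierarchical decomposition of the type in Ref. [19]. Let $\ell_k=25^k$, and let $\mathcal D_0$ be the set of dead vertices. Define
$$\mathcal D_{k+1}=\{v\in\mathcal D_k:\ \ell_k<\rho(v,v')\le6\ell_k\text{ for some }v'\in\mathcal D_k\}.$$
Unfolding this definition, a point of $\mathcal D_k$ has $2^k$ dead *witnesses*, all within distance $\ell_k/4$ of it. Two branches joined at scale $\ell_i$ are more than $\ell_i/2$ apart.

Since $\log_{25}2<1/4$, the witness set is *sparse*: a ball of radius $r\ge1$ about any of its points contains at most $3r^{1/4}$ of them. The number $N_k$ of possible witness sets for a given point obeys $N_{k+1}\le(13\ell_k)^{d+1}N_k^2$. Hence $N_k\le C^{2^k}$.

The *rank* $\kappa(v)$ is the least $k$ such that, for every $i\ge k$, no point of $\mathcal D_i$ lies within $2\ell_i$ of $v$.

**Lemma 5.** *For every finitely supported $f\ge0$ on $\mathbb V$ there is a finitely supported $\tilde f\ge0$ with two properties. First, $\tilde f(v)=f(v)$ unless $\kappa(v)>0$ and a dead vertex lies within $\ell_{\kappa(v)}$ of $v$. Second, for each edge $e$ at a vertex $v$ of rank $k$,*
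$$|\nabla_e\tilde f|\le e^{Ck^2}\max\{|\nabla_{e'}f|:\ e'\text{ alive and within }2\ell_k\text{ of }v\}.$$

*Proof.* Start with $f_0=f$. At stage $k$, choose a maximal set of centers in $\mathcal D_k\setminus\mathcal D_{k+1}$ with mutual distances greater than $\ell_k$. These distances are then greater than $6\ell_k$. The balls of radius $\ell_k$ about the centers cover $\mathcal D_k\setminus\mathcal D_{k+1}$. The spheres of radius $\ell_k+1$ miss both $\mathcal D_k$ and all these balls.

Such a sphere consists of a top cap, vertical sides and possibly a bottom cap. The sides are nonempty because $\mathcal G$ has no finite component. Each point of the sphere is therefore joined, within the sphere, to the middle of the top cap by at most $10\ell_k$ edges. Define $f_{k+1}$ by replacing $f_k$ on each ball with its value at that middle point.

By induction, on an edge with no end in $\mathcal D_k$, the gradient of $f_k$ is at most $\prod_{i<k}10\ell_i$ times the largest alive gradient of $f$ within distance $4\sum_{i<k}\ell_i$. The procedure stops because $\mathcal D_0$ is finite. An edge at a vertex of rank $k$ has no end in $\mathcal D_k$ and touches no ball of stage $\ge k$. ∎

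#### 3. Induction on the pins

**Lemma 6.** *For every sufficiently small $\gamma>0$ there is a $C_0(d,\gamma)$ such that, if $nJ_0\ge C_0$, then for all $v$ and $k$,*
$$\mathbb P(v\in\mathcal D_k\mid\mathcal F_{j_0})\le\gamma^{2^k},\qquad\mathbb P(\kappa(v)>k\mid\mathcal F_{j_0})\le\gamma^{2^k}.$$

*Proof.* Call a set $T$ of wires *admissible* if it consists of at most four incoming wires at each vertex of a sparse set of inner vertices. For a small $\delta$, we prove for every allowed pin set $A$ that
$$\mathbb P_A(\text{all of }T\text{ is exposed})\le\delta^{|T|}\quad\text{for all admissible }T.\tag{12}$$

*Consequences of Eq. (12).* A dead vertex has at least $n/4$ exposed incoming wires, or at least $n/4$ fired switches in the layer above it. Consider a sparse set of $m$ vertices.

Choose four distinct incoming wires at random at each vertex. For $n\ge60$, Eq. (12) then shows that the first alternative holds at all $m$ vertices with probability at most $(5\delta)^{4m}$.

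The second alternative at all $m$ vertices requires at least $mn/8$ firings. By Eqs. (5) and (6), the firings are dominated by independent trials of total mean at most $mn/50$. The probability is therefore at most $(8e/50)^{mn/8}\le e^{-mn/10}$.

If all $m$ vertices are dead, one alternative holds at half of them or more. For large $n$, this has probability at most
$$2^m\big[(5\delta)^{2m}+e^{-mn/20}\big]\le(100\delta^2)^m.$$
Summing over witness sets, and then over positions and scales, gives
$$\mathbb P_A(v\in\mathcal D_k)\le(C\delta^2)^{2^k},\qquad\mathbb P_A(\kappa(v)>k)\le(C\delta^2)^{2^k}.\tag{13}$$

*Proof of Eq. (12).* We use downward induction on $A$. If $T$ meets $A$, the probability is zero, and this covers the largest pin set. Otherwise let $m=|T|\ge1$, and work under $\mathbb P_{A\cup T}$, for which Eq. (13) is already known.

Given the exposed cycles, let $f$ be the probability that the walk hits $T$ before $A$. Set $f=0$ at fully exposed vertices. Let $v_t$ be the vertex entered by $t\in T$. Lemma 2 gives
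$$m\bar r=\mathbb E\sum_{t\in T}f(v_t).$$
The function $f$ is harmonic off the pins, and the fluxes balance. Hence
$$\mathcal E(f)=2\sum_{t\in T}(1-f(v_t))\le2m .$$

Let $\theta=\nabla\sum_tG(\cdot,v_t)$. This is a deterministic flow on $\mathbb V$. Sparseness and Eq. (10) give $\sum_e\theta_e^2\le Cm$. Summation by parts gives
$$\sum_tf(v_t)\le\#\{t:\kappa(v_t)>0\}+\sum_e\theta_e\nabla_e\tilde f .$$
Assign to each edge the rank of one fixed endpoint. By Lemma 5 and Eq. (11), the edges of rank $k$ satisfy
$$\sum(\nabla_e\tilde f)^2\le Ce^{Ck^2}m/(nJ_0).$$
Apply the Cauchy–Schwarz inequality within each rank and average using Eq. (13). This yields
$$\bar r\le C\delta^2+\frac{C}{\sqrt{nJ_0}}\Big(1+\sum_{k\ge1}e^{Ck^2}(C\delta^2)^{2^{k-2}}\Big).$$
Choose $\delta$ small and then $nJ_0$ large, so that $\bar r\le\delta/2$. Lemma 1(a) now gives Eq. (12) for $A$. The lemma is Eq. (13) for $A=A_0$. ∎

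### D. Lower bound on the gap

For $x\in\Lambda$, let $\ln\tau_x$ be the distance from $x$ to $\mathcal G\cup\Lambda^c$ in the lengths $t_e$. Write
$$\|\tau\|=\Big(\sum_{x\in\Lambda}\tau_x^{d/2}\Big)^{2/d}.$$
Fix a small $\gamma\le e^{-2}$ in Lemma 6, and let $C_0$ be the corresponding constant.

**Proposition 7.** *Fix $n$ and $J_0$ with $nJ_0\ge C_0$, and fix $\alpha>0$. Uniformly over all couplings in $(0,1]$ with $\|\tau\|\le L^\alpha$,*
$$\Delta\ge L^{-o(1)}/\|\tau\|.\tag{14}$$

*Proof.* Put $k_0=\lceil\log_2\ln N\rceil$. At each level $i$, compute ranks in the half-space with $j_0=i$. Call an inner vertex $(y,i)$ *sound* if its rank is zero and all ranks on level $i$ are at most $k_0$. Soundness is determined by the exposed cycles. By Lemma 6, for large $L$,
$$\mathbb P((y,i)\text{ is sound}\mid\mathcal F_i)\ge1-\gamma-N\sum_{k\ge k_0}(2\ell_k+1)\gamma^{2^k}\ge\tfrac12 .\tag{15}$$

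Consider the line from a bottom pin $a$, and let $j_{\max}$ be the highest level it reaches. Condition on an $\mathcal F_j$ for which $j_{\max}\ge j$. Take $W\le L^{\alpha+1}$ with $j+W<B$.

*Step 1: a rising line visits sound vertices.* For each even site $x$, choose a path realizing $\tau_x$. If it ends at an odd site of $\mathcal G\cap\Lambda$, extend it by one bond of $\mathcal G$. For $y\in\mathcal G\cap\Lambda$, let $w_y$ be the sum of the $\tau_x$ whose paths end at $y$. The paths have $O(\ln L)$ bonds, so
$$\|w\|_{d/2}\le C(\ln L)^d\|\tau\|.$$

Suppose that the line first reaches level $i$ at $x$. By Lemma 3, with conditional probability at least $c/\tau_x$ it follows the chosen path. It then either ends in layer $i$ or arrives at $(y,i+1)$.

This arrival is determined by $\mathcal F_{i+1}$. By Eq. (15), the vertex reached is then sound with conditional probability at least $1/2$. Summing over $x$ and $i$, and using that the line ends only once, we get
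$$\sum_{i=j}^{j+W-1}\mathbb P(j_{\max}\ge i)\le C\|\tau\|+C\,\mathbb E\,{\sum_v}'\,w_y\,\mathbf 1\{\text{the line visits }v\}.\tag{16}$$
The primed sum runs over sound vertices $v=(y,i)$ with $j<i\le j+W$.

*Step 2: a Poincaré inequality.* Condition also on the exposed cycles, and use the network of Sec. IV C with $j_0=j$. Let $f\ge0$ vanish on the pins.

On each level $i$ containing a sound vertex, apply Lemma 5 in the half-space above $i$. The support of $\tilde f(\cdot,i)$ lies within $\ell_{k_0}$ of $\Lambda$. Apply Hölder's inequality and Eq. (9) to this function. Both $\ell_{k_0}$ and $e^{Ck_0^2}$ are $L^{o(1)}$. Summing over levels and using Eq. (11) gives
$${\sum_v}'\,w_yf(v)^2\le\Theta\,\mathcal E(f),\qquad\Theta=L^{o(1)}\|\tau\|\ge1.\tag{17}$$

*Step 3: counting the visits.* Let $h(v)$ be the expected number of passages through $v$ of the walk from $a$, stopped at the next pin, divided by the number of unexposed wires entering $v$. Set $h=0$ on pins and on fully exposed vertices. By Lemma 2, $h\le1$, and the line visits $v$ with probability at most $nh(v)$. At every vertex,
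$$\sum_uc(u,v)\,(h(v)-h(u))=c(a,v).$$

For $s>0$, let $\Psi$ be a convex function with $\Psi'(t)=\min(t,s)$. Since $\Psi'$ is 1-Lipschitz,
$$(t-t')\Psi'(t)\ge\Psi(t)-\Psi(t')+\tfrac12(\Psi'(t)-\Psi'(t'))^2 .$$
Multiply the equation for $h$ by $\Psi'(h(v))$ and sum over $v$. The terms in $\Psi$ cancel because the fluxes balance. Since $\sum_vc(a,v)\le1$, we obtain
$$\mathcal E(\min(h,s))\le2s .$$

By Eq. (17), the sound vertices with $h>s$ have total weight at most $2\Theta/s$. Their weight is also at most $W\sum_yw_y$, which is polynomial in $L$. Integrating the smaller of these two bounds over $0<s\le1$ gives
$${\sum_v}'\,w_yh(v)\le C\Theta\ln L .$$

*Conclusion.* Equation (16) now gives
$$W\,\mathbb P(j_{\max}\ge j+W\mid\mathcal F_j)\le L^{o(1)}\|\tau\|.$$
So for some $W=L^{o(1)}\|\tau\|$, this probability is at most $1/2$, whatever $j$ and $\mathcal F_j$ are. Iterating, we may take
$$\nu_B=2nN\,2^{-\lfloor(B-2)/W\rfloor}.$$
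Lemma 1(b) with $B\to\infty$ yields $\Delta\ge\ln2/(Wt_0)$. ∎

### E. Average over the disorder

Let $t(x,r)$ be the least total length of a path from $x$ to sup-distance $r$. Lemma 4(b) gives $\tau_x\le e^{t(x,b_x)}$.

**Lemma 8.** *There is a $J_0(d,D)>0$ such that $[e^{\lambda t(x,b_x)}]_{\rm av}<\infty$ for every $0<\lambda<2d/D$.*

*Proof.* The point is that $J_0$ must not depend on $\lambda$. Put $p_0=J_0^{1/D}$. Counting connected sets of bonds shows that, conditionally on the couplings in any finite set $Z$,
$$\mathrm{Prob}(b_x=r\mid J_Z)\le C^rp_0^{\,r/2-|Z|},\qquad C=C(d).\tag{18}$$

Let $m$ be odd. From each site $x+i\mathbf e_2$, $1\le i\le m$, draw a ray in direction $\mathbf e_1$. Choose a finite set $Z$ containing $2d$ edge-disjoint paths from $x$ to each of these sites. Define three lengths.

- $X$ is the maximum, over these sites, of the length of the shortest of the $2d$ paths.
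- $Y$ is the median, over the rays, of the total length of the bonds in $Z$.
- $Y_r$ is the median, over the rays, of the total length of those of the first $r$ bonds that lie outside $Z$.

Some ray is at or below both medians, so
$$t(x,r)\le X+Y+Y_r .$$

The variable $X$ has exponential moments of all orders below $2d/D$. The rays are independent, so $Y$ has exponential moments of all orders below $m/(4D)$. For $m=m(\lambda)$ large, Hölder's inequality gives $[e^{\lambda(X+Y)}]_{\rm av}<\infty$.

The variables $X$ and $Y$ depend only on $J_Z$, while $Y_r$ is independent of $J_Z$. A Chernoff bound on each ray gives
$$\mathrm{Prob}(Y_r>C_1r+s)\le2^me^{-ms/(4D)},$$
where $C_1$ depends only on $d$ and $D$. Take $m>8\lambda D$. The Cauchy–Schwarz inequality and Eq. (18) then give
$$[e^{\lambda Y_r}\mathbf 1\{b_x=r\}\mid J_Z]_{\rm av}\le C_{\lambda,J_0}\big(e^{2dC_1/D}\,C^{1/2}\,p_0^{1/4}\big)^r .$$
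Choose $J_0$ so that the quantity in parentheses is less than one, and sum over $r$. ∎

*Proof of Theorem 1.* Take $J_0$ from Lemma 8, and take $S_0\ge C_0/(2J_0)$. We claim that for $\alpha>\max(2,D/2)$,
$$\mathrm{Prob}(\|\tau\|>L^\alpha)\le L^{\,d-2d\alpha/D+o(1)}.\tag{19}$$
Let $0<\lambda<2d/D$.

If $D\ge4$, then $\lambda<d/2$, so $\|\tau\|^\lambda\le\sum_x\tau_x^\lambda$. Markov's inequality bounds the probability by $C_\lambda L^{d-\alpha\lambda}$. Letting $\lambda\uparrow2d/D$ gives Eq. (19).

Now let $D<4$, and fix a small $\eta>0$. Markov's inequality gives
$$\mathrm{Prob}\big(\max_x\tau_x>L^{\alpha-\eta}\big)\le C_\lambda L^{d-\lambda(\alpha-\eta)}.$$
By Eq. (18), the probability that $b_x\ge\ln^2L$ for some $x\in\Lambda$ decays faster than any power of $L$. Define $b_x'$ using only barriers of size less than $\ln^2L$. Outside these two events,
$$\tau_x^{d/2}\le V_x:=\min\big(e^{t(x,b'_x)},L^{\alpha-\eta}\big)^{d/2}.$$

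The means of the $V_x$ are bounded, because $d/2<2d/D$. Each $V_x$ depends only on couplings within distance $O(\ln^2L)$ of $x$. We can therefore split $\Lambda$ into $M=O(\ln^{2d}L)$ classes, within each of which the $V_x$ are independent.

Apply the exponential Markov inequality with parameter $L^{-(\alpha-\eta)d/2}$. The sum over one class exceeds $L^{\alpha d/2}/M$ with probability at most
$$\exp\big(-L^{\eta d/2}/M+CL^{d-(\alpha-\eta)d/2}\big).$$
This decays faster than any power of $L$ when $\alpha-\eta>2$. Letting $\eta\downarrow0$ and $\lambda\uparrow2d/D$ proves Eq. (19).

By Proposition 7, for every small $\eta>0$ and large $L$, the event $\Delta\le L^{-\alpha}$ implies $\|\tau\|>L^{\alpha-\eta}$. Equation (19) therefore gives the upper bound in Eq. (7), and Eq. (4) gives the matching lower bound. Finally, Eqs. (4) and (7) imply Eq. (8). ∎

## V. DISCUSSION

Theorem 1 shows that the tail of the gap distribution scales as if it came from single spins whose $2d$ bonds are all weak. No collective mechanism changes the exponent. Equation (7) establishes, up to factors $L^{o(1)}$, the Griffiths form $L^d\epsilon^{1+\omega}$ with
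$$\omega=2d/D-1 .$$
For $D\ge4$, the relation $z=d/(1+\omega)$ holds as well. For every $D$, the typical gap lies between two powers of $L$. This proves, at large spin and with Néel boundary conditions, the absence of infinite-randomness gap scaling observed in Ref. [4]. The argument fails for the chain, as it should, because the walk in $1+1$ dimensions is recurrent and Eq. (10) does not hold.

The disorder-independent exponents of Ref. [4] do not describe the asymptotic tail. Theorem 2 covers the $S=1/2$ periodic square lattice studied there. It gives $\omega=3$ at $D=1$ and $\omega=-1/2$ at $D=8$, compared with the estimates $0.7$ [4] and $-0.64$ [6]. Those estimates may describe an intermediate range of energies.

The argument for Eq. (3) also applies to frustrated lattices. For an even number of spins $1/2$, it places two different total-spin multiplets within $C\sum_y|J_{xy}|$ of the ground-state energy. On the kagomé lattice, the gap between multiplets therefore has $\omega\le4/D-1$. This excludes $\omega=0$ at $D=5$.

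Theorem 1 has three limitations. It requires $S\ge S_0(d,D)$, and we have not estimated $S_0$. It uses Néel boundary conditions, which remove the tower of rotor states present on a torus. For $D<4$ it gives the tail exponent exactly, but only brackets the typical gap exponent by $D/2\le z\le2$. The corresponding large-$L$ statements for $S=1/2$, for periodic samples and for frustrated couplings are not proved here.

## References

[1] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[2] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[3] S.-K. Ma, C. Dasgupta and C.-K. Hu, Phys. Rev. Lett. **43**, 1434 (1979); D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).

[4] Y.-C. Lin, R. Mélin, H. Rieger and F. Iglói, *Low-energy fixed points of random Heisenberg models*, arXiv:cond-mat/0211417.

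[5] N. Laflorencie, S. Wessel, A. Läuchli and H. Rieger, arXiv:cond-mat/0511306.

[6] Y.-C. Lin, H. Rieger, N. Laflorencie and F. Iglói, arXiv:cond-mat/0604126.

[7] A. Mishra and A. Senthilkumar, arXiv:2612.23527, Corollary 1.5.

[8] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[9] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (24 September 2026), github.com/openai/math.

[10] M. J. Thill and D. A. Huse, Physica A **214**, 321 (1995).

[11] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[12] J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[13] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[14] M. Dereziński, F. Liang and M. W. Mahoney, Adv. Neural Inf. Process. Syst. **33** (2020).

[15] J. T. Cox and R. Durrett, Ann. Probab. **9**, 583 (1981).

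[16] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[17] B. Virág, Geom. Funct. Anal. **10**, 1588 (2000).

[18] N. Th. Varopoulos, J. Funct. Anal. **63**, 215 (1985); M. T. Barlow, *Random Walks and Heat Kernels on Graphs* (Cambridge University Press, 2017).

[19] S. Bravyi and J. Haah, Phys. Rev. Lett. **111**, 200501 (2013); B. Ráth, Electron. Commun. Probab. **20**, no. 3 (2015). These build on constructions of P. Gács and A.-S. Sznitman, respectively.
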